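\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}
\begin{document}
\title[Exceptional primes of abelian varieties]{Exceptional primes for the monodromy of abelian varieties over global function fields}
\author{Claude}
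\date{Autonomous unpublished manuscript}
\begin{abstract} We study Serre's uniformity problem for abelian varieties of any dimension $g$ with full symplectic monodromy over a global function field $K$. We prove that the number of primes $l$ for which the Galois action on the $l$-torsion is not maximal is bounded independently of the abelian variety. More precisely, beyond a constant depending only on $g$ and $K$, the number of such primes is bounded in terms of $g$ alone. For semi-stable abelian surfaces we show that there are no such primes beyond this constant, which solves the problem in that case.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be the function field of a smooth, projective, geometrically connected curve $X_0$ over the finite field $\mathbb F_q$ of characteristic $p$. Let $\overline K$ be a separable closure of $K$, let $\mathbb F\subset\overline K$ be the algebraic closure of $\mathbb F_q$, and put $\Pi=\Gal(\overline K/K)$ and $\Pi^{geo}=\Gal(\overline K/K\mathbb F)$. We say that an abelian variety $A$ over $K$ of dimension $g$ has \emph{big monodromy} if the image of $\Pi^{geo}$ is Zariski-dense in the symplectic group of $V_l(A)$. This condition does not depend on the prime $l\neq p$ (see \cite{LP1}), and by P\'al's theorem in \cite{Pa} it can also be read off from the overconvergent Dieudonn\'e module of $A$. It implies that $\End(A_{\overline K})=\mathbb Z$.

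Once the algebraic monodromy group is known, one wants to know the Galois image itself. Call a prime $l\neq p$ \emph{exceptional} for $A$ unless $A$ has a polarisation of degree prime to $l$ and the image of $\Pi$ in $\GL(A[l])$ contains the group $\Sp(A[l])$ of the corresponding Weil pairing. If $l\geq5$ is not exceptional then $\Pi^{geo}$ maps onto $\Sp_{2g}(\mathbb Z_l)$. Each $A$ with big monodromy has finitely many exceptional primes (see \cite{CHT}). Serre's uniformity problem, posed in \cite{Se} for elliptic curves over number fields, asks for a bound on them which does not depend on $A$. Our main result gives such a bound with boundedly many exceptions.

\begin{thm}\label{main} For every $g$ there is an integer $b(g)$ with the following property. For every $K$ there is a constant $c(g,K)$ such that every abelian variety over $K$ of dimension $g$ with big monodromy has at most $b(g)$ exceptional primes larger than $c(g,K)$.
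\end{thm}

In particular the number of exceptional primes is bounded in terms of $g$ and $K$. There is no hypothesis on $p$, the conductor, the height, the polarisation or the Newton polygon. We do not know whether $b(g)$ can be taken to be zero, so the uniformity problem in its full generality remains open. We can solve it in two cases.

\begin{thm}\label{semistable} Let $A$ be a semi-stable abelian variety over $K$ of dimension $g$ with big monodromy. Assume that $g=2$, or that every fibre of the N\'eron model of $A$ has toric rank at most one. Then the exceptional primes of $A$ are bounded in terms of $g$ and $K$ only.
\end{thm}

Both proofs use the following auxiliary result.

\begin{thm}\label{irreducible} For all $g$ and $d$ there is a constant $c(g,d,K)$ such that for every $A$ over $K$ of dimension $g$ with big monodromy and every prime $l>c(g,d,K)$, each open subgroup of $\Pi$ of index at most $d$ acts absolutely irreducibly on $A[l]$.
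\end{thm}

The constants which depend on $K$ are obtained by contradiction, and are not effective. For elliptic curves all this goes back to Igusa \cite{Ig}; see \cite{CH} and \cite{Po} for uniform statements. These rest on the fact that the moduli space is a curve, and we assume from now on that $g\geq2$. In higher dimension Cadoret and Tamagawa \cite{CT} proved a uniform open image theorem for a fixed $l$ in one-parameter families. Over function fields of characteristic zero, level structures and torsion were bounded by Brunebarbe \cite{Br}, Looper--Yap \cite{LY} and Gao--Gu \cite{GG}; in characteristic $p$ the last paper treats elliptic curves. Over number fields there are results which assume conjectures of Lang (see \cite{AV} and \cite{BL}).

Theorem \ref{main} comes from two estimates in opposite directions. After an isogeny, $A$ defines a curve in a Siegel modular variety whose degree is comparable to the ramification of $A$. If $l$ is exceptional, then on the cover of level $l$ this ramification is confined to a small part of the branch locus. This forces the curve to lie on a subvariety $W$ of degree at most a fixed power of $l$, for which $l$ is already exceptional. On the other hand the primes exceptional for $W$ all divide an integer which is at most a fixed power of $\deg W$. Since only one $W$ is needed in each dimension, there are boundedly many such primes.

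Several ingredients have precedents. Modifying an abelian variety along the Harder--Narasimhan filtration of its Lie algebra is a method of R\"ossler \cite{Ro} and Yuan \cite{Yu}. The use of level covers of a Zariski closure is modelled on \cite{AV}, and the passage to a limit of $l$-adic subgroups on \cite{CT}. That bounds for endomorphism rings give bounds for isogenies is an idea found in \cite{Re} and \cite{OSZ}. Detecting a small image by a Frobenius element with independent eigenvalues is due to Serre; see also \cite{Zy}.

\begin{cont} In the second section we bound the least height in an isogeny class by the conductor. The third section contains the main geometric estimate, Proposition \ref{sparse}, which is uniform in the cover and in the subvariety. In the fourth section we show that it applies to the curves defined by abelian varieties of large height. In the fifth section we determine the monodromy of the Zariski closure of a sequence of such curves, with the help of overconvergent $F$-isocrystals, and deduce Theorem \ref{irreducible}. Theorems \ref{main} and \ref{semistable} are proved in the sixth section.
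\end{cont}

\section{Heights in an isogeny class}

\begin{defn} For a semi-abelian scheme $G$ over a smooth projective curve $Y$ over $\mathbb F$ put $\omega_G=\Lie(G)^{\vee}$. If $Y\to X_{0,\mathbb F}$ is finite and separable and $G$ is a model of the abelian variety $A$, put $h(A)=\deg(\omega_G)/[Y:X_{0,\mathbb F}]$. This number does not depend on $Y$. It is non-negative, additive in products, and invariant under duality and under isogenies of degree prime to $p$ defined over $\overline K$ (see Chapters IX and XI of \cite{MB}). We say that $A$ is \emph{minimal} if $h(A)$ cannot be lowered by a $K$-isogeny of $p$-power degree. The heights in an isogeny class have bounded denominators, so every $A$ is related by such an isogeny to a minimal one. The dual $A^t$ of a minimal $A$ is minimal. The theorems of the introduction are invariant under isogenies of $p$-power degree, so it is enough to prove them for minimal $A$.
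\end{defn}

\begin{prop}\label{szpiro} Let $A$ be minimal of dimension $g$, let $Y\to X_{0,\mathbb F}$ be finite and separable, and let $G$ be a semi-abelian scheme over $Y$ whose generic fibre becomes isomorphic to $A$ over $\overline K$. Let $s$ be the number of its non-proper fibres and let $g_Y$ be the genus of $Y$. Then
$$\deg\omega_G\leq g^2(p+1)^g\max(1,2g_Y-2+s).$$
\end{prop}

\begin{proof} Put $\kappa=g\max(1,2g_Y-2+s)$. We use three standard facts. First, for every vector bundle $\mathcal E$ on $Y$ of rank at most $g$ we have
$$\mu_{\max}(\Fr^*\mathcal E)\leq p\mu_{\max}(\mathcal E)+\kappa,\qquad\mu_{\min}(\Fr^*\mathcal E)\geq p\mu_{\min}(\mathcal E)-\kappa$$
(see \cite{Su}). Second, a sub-bundle $\mathfrak h\subseteq\Lie(G)$ stable under the $p$-th power map is the Lie algebra of a finite flat subgroup $H$ of height one, and there is an exact sequence
\begin{equation}\label{lie}
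0\to\mathfrak h\to\Lie(G)\to\Lie(G/H)\to\Fr^*\mathfrak h\to0.
\end{equation}
In particular $\deg\omega_{G/H}=\deg\omega_G-(p-1)\deg\mathfrak h$. Third, the first de Rham cohomology of the generic fibre extends to a bundle $\mathcal H$ with a connection $\nabla$ which has logarithmic poles at the $s$ bad points, and $\mathcal H$ is an extension of $\Lie(G^t)$ by $\omega_G$, where $G^t$ is the semi-abelian model of the dual (see sections 4 and 5 of \cite{KT}). Harder--Narasimhan filtrations commute with separable base change, so by Galois descent the generic fibres of those of $\Lie(G)$ and $\omega_G$ come from filtrations of $\Lie(A)$ and its dual over $K$.

Let $\mathfrak h$ be the first step of the filtration of $\Lie(G)$. If its slope $\lambda$ is larger than $\kappa$, then $\mu_{\min}(\Fr^*\mathfrak h)\geq p\lambda-\kappa>\lambda$, so the $p$-th power map vanishes on $\mathfrak h$. The quotient of $A$ by the corresponding subgroup would have smaller height. Hence $\mu_{\max}(\Lie(G))\leq\kappa$, and likewise $\mu_{\max}(\Lie(G^t))\leq\kappa$.

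Let $\mu_1>\cdots>\mu_m$ be the slopes of $\omega_G$ and put $\mu_{m+1}=-\infty$. It will be enough to show that $\mu_j\leq p\max(\mu_{j+1},\kappa)+\kappa$ for every $j$, since then $\mu_1\leq(p+1)^g\kappa$. Assume that this fails for some $j$, and let $\omega_j$ be the $j$-th step of the filtration. As $\mu_{\max}(\mathcal H/\omega_j)\leq\max(\mu_{j+1},\kappa)$, the linear map $\omega_j\to(\mathcal H/\omega_j)\otimes\Omega^1_Y(\log)$ induced by $\nabla$ is zero. So is the map $\omega_j\to\Fr^*(\omega_G/\omega_j)$ induced by the Verschiebung $V$, for the same reason. The Frobenius $F$ kills $\Fr^*\omega_G$.

Let $\mathbf D$ be the contravariant Dieudonn\'e module of $A$ over a Cohen ring of $K$, and let $\mathbf D'\subseteq\mathbf D$ be the inverse image of the subspace of $\mathbf D/p\mathbf D=H^1_{dR}(A/K)$ defined by $\omega_j$. It is stable under $\nabla$ and $V$, and $F$ maps it into $p\mathbf D$. By de Jong's equivalence between $p$-divisible groups and Dieudonn\'e modules over $K$ (see \cite{dJ}), the map $p:\mathbf D\to\mathbf D'$ comes from a $K$-isogeny $\psi:A'\to A$ whose kernel has height one. The kernel of $\psi^*$ on invariant differentials is $\omega_j$. Let $G'\to G$ be the corresponding isogeny of semi-abelian schemes and let $\mathfrak h'$ be the Lie algebra of its kernel. By (\ref{lie}) we have $\omega_j\cong(\Fr^*\mathfrak h')^{\vee}$, so
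$$\deg\omega_G=\deg\omega_{G'}+\frac{p-1}{p}\deg\omega_j>\deg\omega_{G'}.$$
This contradicts the minimality of $A$.
\end{proof}

\section{Curves meeting sparse divisors}

\begin{defn} A \emph{frame} $(P,D,E,L)$ consists of a smooth projective variety $P$ over $\mathbb F$, a strict normal crossings divisor $D$, an effective divisor $E$, and a very ample line bundle $L$ such that $L(-E)$ is nef. Degrees are taken with respect to $L$. A \emph{cover} of the frame is the normalisation $\pi:\widetilde P\to P$ of $P$ in a connected finite \'etale Galois cover of $P-D$ which is tamely ramified along $D$. We denote pull-backs of $L$ by the same letter. For a set $\mathcal B$ of connected components of $\pi^{-1}(E)$ let $E_{\mathcal B}$ be the part of the Cartier divisor $\pi^*E$ supported on them. We write $E_B$ when $\mathcal B=\{B\}$.
\end{defn}

The next lemma is proved by the method of Smith \cite{Sm} and Keeler \cite{Ke}.

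\begin{lemma}\label{generation} There is a positive integer $c_0$, depending only on the frame, such that $\pi_*\mathcal N\otimes L^{c_0}$ is globally generated for every cover $\pi$ and every nef line bundle $\mathcal N$ on $\widetilde P$. In particular $\mathcal N\otimes L^{c_0}$ is globally generated.
\end{lemma}

\begin{proof} Put $m=\dim P$ and $\Omega=\pi^*(\omega_P(D))$. By tameness and normality $\Omega$ is the sheaf of top forms with logarithmic poles along $\pi^{-1}(D)$, so the Cartier operator gives a map $\Fr_*\Omega\to\Omega$. It is surjective, because $\Omega$ is locally generated by a form $d\log x_1\wedge\cdots\wedge d\log x_m$, which the operator fixes. Hence $\pi_*(\Omega\otimes\mathcal N)\otimes L^{m+1}$ is a quotient of
$$\mathcal F_a=\pi_*\Fr^a_*\big(\Omega\otimes(\mathcal N\otimes L^{m+1})^{p^a}\big)$$
for every $a$. For $1\leq i\leq m$ the group
$$H^i(P,\mathcal F_a\otimes L^{-i})=H^i\big(\widetilde P,\Omega\otimes(\mathcal N\otimes L^{m+1-i})^{p^a}\big)$$
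vanishes for large $a$, by Serre's vanishing theorem. Then $\mathcal F_a$ is $0$-regular, and hence globally generated. Now choose $c_0$ such that $L^{c_0-m-1}\otimes\omega_P(D)^{-1}$ is globally generated.
\end{proof}

\begin{prop}\label{sparse} For every frame and every positive integer $t$ there are constants $\delta>0$ and $c_1$ with the following property. Let $W\subseteq P$ be an irreducible closed subvariety of dimension $e\geq1$ and degree $\Delta$, not contained in $D\cup E$. Let $\pi$ be a cover, let $\widetilde W$ be the normalisation of an irreducible component of $\pi^{-1}(W)$, and let $\Gamma$ be the stabiliser of this component in the Galois group. Let $\mathcal B$ be a set of connected components of $\pi^{-1}(E)$ such that
\begin{equation}\label{sparseness}
\#\{\gamma\in\Gamma\mid\gamma B\in\mathcal B\}\leq\delta|\Gamma|
\end{equation}
for every connected component $B$. Then there is a closed subset $W'\subset W$ of pure dimension $e-1$ and degree at most $c_1|\Gamma|\Delta^2$ which contains the image of every morphism $\phi:Y\to\widetilde W$ from a smooth projective curve such that $\phi(Y)$ does not lie over $E$ and
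$$t\deg\phi^*E_{\mathcal B}>\deg\phi^*L.$$
\end{prop}

\begin{proof} Put $\chi(j)=\dim H^0(\widetilde W,L^j)$, $k=2(c_0+\Delta)$ and $T=tk$. The map $\widetilde W\to W$ has degree $|\Gamma|$. The degree of a non-degenerate projective variety exceeds its codimension, so
\begin{equation}\label{upper}
\chi(j)\leq j^e|\Gamma|\Delta+e\leq(e+1)j^e|\Gamma|\Delta\qquad(j\geq1).
\end{equation}
By Lemma \ref{generation} there are $|\Gamma|$ sections of $L^{c_0}$ on $\widetilde W$ which are linearly independent over the function field of $W$. A general linear projection maps $W$ birationally onto a hypersurface of degree $\Delta$, so the Hilbert function of $W$ at $j\geq\Delta$ is at least $\Delta(j-\Delta)^e/e!$. Therefore
\begin{equation}\label{lower}
\chi(k)\geq|\Gamma|\Delta(k/2)^e/e!.
\end{equation}

For every component $B$ choose a complement $U_B$ of $H^0(\widetilde W,L^k(-TE_B))$ in $H^0(\widetilde W,L^k)$. We claim that
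\begin{equation}\label{interpolation}
\sum_B\dim U_B\leq\chi(k+T+c_0).
\end{equation}
The line bundle $\mathcal N_B=L(-\sum_{B'\neq B}E_{B'})$ on $\widetilde P$ is nef. Indeed on a curve contained in $B$ it agrees with $L$, and on any other curve its degree is at least that of $L(-\pi^*E)$. By Lemma \ref{generation} applied to $\mathcal N_B^T$, there is a section $\epsilon_B$ of $L^{T+c_0}$ on $\widetilde W$ which vanishes on $TE_{B'}$ for every $B'\neq B$, and which does not vanish along any prime divisor of $\widetilde W$ lying over $B$. Assume that $\sum\epsilon_BF_B=0$ with $F_B\in U_B$. Then each $F_B$ vanishes on $TE_B$, because $\widetilde W$ is normal, so $F_B=0$. This proves (\ref{interpolation}).

The number $\dim U_B$ is constant on $\Gamma$-orbits. So by (\ref{sparseness}), (\ref{upper}) and (\ref{interpolation}) we have
$$\sum_{B\in\mathcal B}\dim U_B\leq\delta(e+1)(t+2)^ek^e|\Gamma|\Delta.$$
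If $\delta^{-1}>(m+1)!\,(2t+4)^m$, where $m=\dim P$, this is less than $\chi(k)$ by (\ref{lower}). Hence there is a non-zero section $F$ of $L^k$ on $\widetilde W$ which vanishes on $TE_{\mathcal B}$. For $\phi$ as in the claim $\phi^*F$ has more zeros than its degree allows, so it is zero. Let $W'$ be the image of the divisor of $F$. Its degree is at most $k|\Gamma|\Delta\leq2(c_0+1)|\Gamma|\Delta^2$.
\end{proof}

\section{Ramification on Siegel modular varieties}

\begin{notn}\label{siegel} Put $n=3$ if $p\neq3$, and $n=4$ otherwise. The letter $N$ will denote a positive integer prime to $6p$. Fix a positive integer $r$ and a compatible system of primitive roots of unity in $\mathbb F$. Let $S$ and $S_N$ be the moduli schemes over $\mathbb F$ of principally polarised abelian varieties of dimension $rg$ with a symplectic structure of level $n$ and $nN$, respectively, and let $\mathcal A$ be the universal abelian scheme on $S$. We recall the following from Chapters IV and V of \cite{FC}. These schemes are smooth and irreducible, and $S_N\to S$ is \'etale and Galois with group $G_N=\Sp_{2rg}(\mathbb Z/N)$. The group $\Sp_{2rg}(\mathbb Z/n)$ acts on both, commuting with $G_N$. The determinant $\omega$ of the Hodge bundle is ample on the minimal compactification $S^*$. There is a smooth projective compactification $\overline S\to S^*$, whose boundary $\partial=\bigcup\partial_j$ has strict normal crossings, over which $\mathcal A$ extends to a semi-abelian scheme. Local monodromy on $\mathcal A[N]$ is unipotent, and hence tame. Let $\overline S_N$ be the normalisation of $\overline S$ in $S_N$.

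Let $\beta:P\to S^*$ be a projective birational map which is an isomorphism over an open set $U$, and let $\mathcal L$ be a line bundle on $P$. For some $c$ the sheaf $\beta_*(\mathcal L^{-1})\otimes\omega^c$ is globally generated. Hence
\begin{equation}\label{comparison}
\deg\phi^*\mathcal L\leq c\deg\phi^*\omega
\end{equation}
for every complete curve $\phi:Y\to P$ meeting $U$. The same holds for $S^*\times S^*$ and $\omega\boxtimes\omega$.
\end{notn}

\begin{defn} A \emph{marked frame} is a frame $(P,D,E,L)$ with an immersion of a dense open set $S^{\circ}\subseteq S$ into $P-(D\cup E)$ and, compatibly for all $N$:
\begin{enumerate}
\item[$(i)$] a cover $\pi:P_N\to P$ whose Galois group contains $G_N$,
\item[$(ii)$] a $G_N$-equivariant lift $S_N\times_SS^{\circ}\to P_N$ of the immersion,
\item[$(iii)$] a \emph{label} $\tau(B)\in G_N$ for every connected component $B$ of $\pi^{-1}(E)$, such that $\tau(\gamma B)=\gamma\tau(B)\gamma^{-1}$ for every $\gamma\in G_N$.
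\end{enumerate}
The label of a point of $\pi^{-1}(E)$ is the label of its component. Let $W\subseteq P$ be the closure of a smooth irreducible subvariety $W^{\circ}\subseteq S^{\circ}$. A component of the inverse image of $W^{\circ}$ in $S_N$ determines a component of $\pi^{-1}(W)$. By comparing degrees we see that the stabiliser of the latter is the geometric monodromy group of $\mathcal A[N]$ on $W^{\circ}$.
\end{defn}

\begin{example}\label{cusp} Let $Y$ be a connected component of $\bigcap_{j\in J}\partial_j$, where $J$ is non-empty, and let $(a_j)_{j\in J}$ be positive integers. Let $P$ be the blow-up of $\overline S$ along $Y$, let $D$ and $E$ be the reduced inverse images of $\partial$ and $Y$, let $S^{\circ}=S$, and let $P_N$ be the normalisation of $P$ in $S_N$. By Abhyankar's lemma each point of $\overline S_N$ over $\partial_j$ lies on a unique branch of the inverse image of $\partial_j$. The canonical generator $u_j\in G_N$ of the inertia group of this branch is a locally constant function of the point. So the labels $\prod_ju_j^{a_j}$, with any suitable $L$, define a marked frame. As $E$ is connected, the labels form a single conjugacy class in $G_N$.
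\end{example}

\begin{example}\label{fixed} Let $\sigma\in\Sp_{2rg}(\mathbb Z/n)$ act non-trivially on $S$. Let $Q$ be the blow-up of $\overline S\times\overline S$ along the product of the ideals of the $\partial_j\times\partial_j$, and let $\Lambda\subset Q$ be the strict transform of the diagonal. The variety $Q$ is smooth, and its boundary has strict normal crossings. Choose local coordinates $(t_j,z)$ on $\overline S$ such that the $t_j$ define the boundary, and let $(t'_j,z')$ be their copies on the second factor. Near $\Lambda$ the functions $t_j$, $v_j=t'_j/t_j$, $z$ and $z'$ are coordinates on $Q$, the boundary is $\prod t_j=0$, and $\Lambda$ is given by $v_j=1$, $z=z'$.

Let $Q_N$ be the normalisation of $Q$ in $S_N\times S_N$. By Abhyankar's lemma, near $\Lambda$ it is \'etale locally pulled back from the space of the $t_j$. So the inverse image of $\Lambda$ in $Q_N$ is normal, and each of its components dominates $\Lambda$. It is therefore the disjoint union of the closures $\Lambda_{\tau}$ of the graphs $\{(y,\tau^{-1}y)\mid y\in S_N\}$, for $\tau\in G_N$.

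Let $P$ be the blow-up of $Q$ along $\Lambda$, with exceptional divisor $E$. Let $D$ be the inverse image of the boundary and let $P_N$ be the normalisation of $P$ in the function field of $Q_N$. Let $S^{\circ}$ be the complement of the fixed locus of $\sigma$. We immerse it, and its covers, by $y\mapsto(y,\sigma y)$, and we let $G_N$ act diagonally. A component mapping into $\Lambda_{\tau}$ gets the label $\tau$. With any suitable $L$ this is a marked frame.
\end{example}

\begin{defn}\label{admissible} Let $A$ be a minimal abelian variety over $K$ of dimension $g$ with big monodromy. Let $A'$ be an abelian variety over $K$, possibly zero, which over $\overline K$ is the quotient of a power of $A$ by a finite subgroup of order prime to $p$. Put $B=A\times A'$ and $C=(B\times B^t)^4$, and equip $C$ with a principal polarisation by Zarhin's trick. We call $(A,C)$ an \emph{admissible pair} of rank $r=\dim(C)/g$. Note that $C$ is isogenous to $A^r$ over $\overline K$, and that $h(C)=rh(A)$.

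Let $X$ and $X_N$ be the smooth projective curves over $\mathbb F$ with function fields $K\mathbb F(C[n])$ and $K\mathbb F(C[nN])$. A choice of symplectic bases identifies the Galois group $\Sigma$ of $X$ over $X_{0,\mathbb F}$ with a subgroup of $\Sp_{2rg}(\mathbb Z/n)$. It also gives representations $\rho_N:\Pi^{geo}\to G_N$ and non-constant equivariant maps $f:X\to\overline S$ and $f_N:X_N\to\overline S_N$. For a sequence of pairs we add an index $i$ to all these symbols.
\end{defn}

\begin{prop}\label{ramification} Let $(A_i,C_i)$ be a sequence of admissible pairs of rank $r$ with $h(A_i)\to\infty$. After passing to a subsequence there are a marked frame, a positive integer $t$ and finite sets $\Omega_i\subset X_i$ such that the following hold.
\begin{enumerate}
\item[$(a)$] The map $f_i$ sends the generic point into $S^{\circ}$, and its extension $\phi_i:X_i\to P$ satisfies $\phi_i(\Omega_i)\subseteq E$ and
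$$t\sum_{x\in\Omega_i}\mathrm{mult}_x(\phi_i^*E)>\deg\phi_i^*L.$$
\item[$(b)$] For every compatible system of points $y_N\in X_{i,N}$ over a point of $\Omega_i$ there is an element $\theta$ of an inertia subgroup of $\Pi^{geo}$ such that the image of $y_N$ in $P_N$ has label $\rho_{i,N}(\theta)$ for all $N$.
\item[$(c)$] These elements $\theta$ are not scalar on $V_l(A_i)$ for any $l\neq p$, and $\rho_{i,l}(\theta)\neq\pm1$ for all primes $l$ larger than a constant independent of $i$.
\end{enumerate}
\end{prop}

\begin{proof} We drop the index $i$, and write $c$ and $\varepsilon$ for positive constants independent of it. Put $m=\deg f^*\omega=r|\Sigma|h(A)$. We call the points of $f^{-1}(\partial)$ cusps, and let $s$ be their number. For $1\neq\sigma\in\Sigma$ let $I_x(\sigma)$ be the length of the fixed scheme of $\sigma$ at $x\in X$, and put $I(\sigma)=\sum_xI_x(\sigma)$.

Let $\Sigma'\subseteq\Sigma$ be the subgroup acting on $A[n]$ by $\pm1$, and put $Y=X/\Sigma'$. Over the function field of $Y$ a quadratic twist of $A$ has rational $n$-torsion, so it is semi-stable, with at most $s$ bad places. The Hurwitz formulas for $X\to Y$ and $X\to X_{0,\mathbb F}$ give
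$$|\Sigma'|(2g_Y-2)=|\Sigma|(2g_{X_0}-2)+\sum_{\sigma\notin\Sigma'}I(\sigma).$$
So Proposition \ref{szpiro} shows that $m\leq c(1+s+\sum_{\sigma\notin\Sigma'}I(\sigma))$. As $m\to\infty$, along a subsequence one of the following two cases occurs.

\emph{First case: $s\geq\varepsilon m$.} By (\ref{comparison}) we have $\deg f^*\partial\leq cm$, so at least half of the cusps have bounded multiplicity in $f^*\partial$. Such a cusp has finitely many possible types, where the type consists of the set $J$ of boundary components through its image, the connected component of $\bigcap_{j\in J}\partial_j$ containing this image, and the multiplicities $a_j$ of the $f^*\partial_j$. Along a subsequence the set $\Omega$ of cusps of one fixed type has at least a fixed positive multiple of $m$ elements. Take the frame of Example \ref{cusp} for this type. Then $(a)$ follows from (\ref{comparison}). The label $\prod u_j^{a_j}$ is the image of the canonical generator $\theta$ of the tame inertia group of $X$ at the cusp, which gives $(b)$. This element is unipotent, and $\theta-1$ is given by the monodromy pairing, which is a non-zero integral pairing (see \cite{Gr}). So $\theta$ is not scalar on $V_l(A)$, and for one fixed $i$ we have $\rho_l(\theta)\neq\pm1$ for almost all $l$. The conjugacy class of the labels does not depend on $i$, so $(c)$ follows.

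\emph{Second case: $s=o(m)$, and $I(\sigma)\geq\varepsilon m$ for a fixed $\sigma\notin\Sigma'$.} We have $\sigma f\neq f$. Otherwise $\sigma$ would be induced by an automorphism of $C_{\overline K}$. It would then act on the direct factor $A[n]$ through an element of $\End(A_{\overline K})=\mathbb Z$, hence by $\pm1$, since $n$ is $3$ or $4$. Take the frame of Example \ref{fixed}. Let $\Omega$ be the set of fixed points $x$ of $\sigma$, leaving out the cusps with $I_x(\sigma)=1$. If $x$ is not a cusp then $(f,\sigma f)$ meets $\Lambda$ at $x$ with multiplicity at least $I_x(\sigma)$. If $x\in\Omega$ is a cusp then $\sigma^*\xi/\xi-1$ vanishes to order at least $I_x(\sigma)-1$ for every non-zero function $\xi$, so the multiplicity is at least $I_x(\sigma)-1$. The total is at least $I(\sigma)-s$, and $(a)$ follows from (\ref{comparison}).

Let $\theta$ be a lift of $\sigma$ to the inertia group of a place of $\overline K$ above the $y_N$. If $x$ is a cusp then $\sigma$ lies in the wild inertia group, and we choose $\theta$ wild, too. In both cases $\theta$ has finite order on the Tate modules. Put $\tau=\rho_N(\theta)$, so that $\sigma f_N=\tau^{-1}f_N\theta$. If $x$ is not a cusp then clearly $y_N$ has label $\tau$. If $x$ is a cusp, let $\tau'$ be the label and put $\upsilon=\tau\tau'^{-1}$. The curve $(f_N,f_N\theta)$ in $Q_N$ meets the closure of the graph of $\upsilon$ at $y_N$, so $\upsilon$ fixes $f_N(y_N)$. Assume that $\upsilon\neq1$. Then the complete local ring of $\overline S_N$ at this point contains a root $w$ of a monomial in the $t_j$ such that $\upsilon^*w=\zeta w$ with $\zeta\neq1$. The function $\mathrm{pr}_2^*w/\mathrm{pr}_1^*w$ is a root of a monomial in the $v_j$, so it is a unit at the point of intersection. Along the graph its value is $\zeta$. Along the curve its value at $y_N$ is $1$, because $\theta$ is wild. This is a contradiction, so $(b)$ holds.

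The characteristic polynomial of $\theta$ on $V_l(A)$ does not depend on $l\neq p$ (Th\'eor\`eme 4.3 of \cite{Gr}). If $\theta$ were scalar for one $l$, it would be $\pm1$ for all $l$, and $\sigma$ would lie in $\Sigma'$. For odd $l$ an element of finite order which is congruent to $\pm1$ modulo $l$ is equal to $\pm1$. This proves $(c)$.
\end{proof}

\section{The monodromy of a generic sequence}

\begin{lemma}\label{finite} Let $\mathcal A$ be an abelian scheme over a smooth connected variety $Z$ over a finite field, and let $\mathcal U\subseteq\End(V_l(\mathcal A))$ be a lisse subsheaf. Assume that the Frobenius has finite order on $\mathcal U$ at a Zariski-dense set of closed points. Then $\mathcal U$ has finite monodromy.
\end{lemma}

\begin{proof} The Frobenius eigenvalues of $\mathcal U$ are quotients of Weil numbers of the same weight. So they are algebraic of bounded degree, and have absolute value one at every place not above $p$. Fix an isomorphism $\iota:\overline{\mathbb Q}_l\to\overline{\mathbb Q}_p$. The Dieudonn\'e $F$-isocrystal $D^{\dagger}(\mathcal A)$ is overconvergent by \cite{Et}. Every irreducible constituent of $\End(D^{\dagger}(\mathcal A))$ over $\overline{\mathbb Q}_p$ has an irreducible $l$-adic companion with respect to $\iota$, by \cite{AE} applied to a twist with finite determinant. By the Chebotar\"ev density theorem these companions are the constituents of $\End(V_l(\mathcal A))$. Hence some direct sum $\mathcal M$ of these $F$-isocrystals has the same Frobenius polynomials as $\mathcal U$.

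The slopes of $\mathcal M$ are zero at a dense set of points, hence at the generic point, and hence everywhere, by Grothendieck's specialisation theorem (see \cite{Ka}). As $\iota$ is arbitrary, all the eigenvalues are roots of unity, of bounded order. Frobenius elements act semi-simply on $V_l(\mathcal A)$. So the monodromy group of $\mathcal U$ is a compact $l$-adic Lie group of finite exponent, and hence it is finite.
\end{proof}

\begin{notn}\label{sequence} Let $(A_i,C_i)$ be a sequence of admissible pairs of rank $r$. Let $Z\subseteq S$ be minimal among the closed sets containing $f_i(X_i)\cap S$ for infinitely many $i$, and keep only these indices. Then $Z$ is irreducible and the sequence is \emph{generic} in $Z$: a proper closed subset of $Z$ contains the curve for only finitely many $i$. We may assume that every curve meets the smooth locus $Z^{sm}$, that $\Sigma_i=\Sigma$ is constant, and that $h(A_i)$ is either bounded or tends to infinity. The degrees of the fields $K(C_i[n])$ over $K$ are bounded, so all $X_i$ and $f_i$, and hence $Z$, are defined over one finite field $k$. If the heights are bounded, there are finitely many curves $f_i(X_i)$, since they have bounded degree and are defined over $k$. In this case $Z$ is a curve and the degree of $X_i$ over $Z$ is bounded.

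Let $\mathcal O$ be the endomorphism ring of the geometric generic fibre of $\mathcal A$ over $Z$. Fix a prime $l_0\nmid6p$ and a connected component of the inverse image of $Z^{sm}$ in the tower $(S_{l_0^a})_a$. Its stabiliser $M\subseteq\Sp_{2rg}(\mathbb Z_{l_0})$ is the geometric monodromy group of $Z^{sm}$. Choose the basis of $T_{l_0}(C_i)$ so that the tower $(X_{i,l_0^a})_a$ maps generically into this component. Let $H_i$ be the image of $\Pi^{geo}$ on $T_{l_0}(C_i)$ and let $H_i'\subseteq H_i\cap M$ be the image of the absolute Galois group of $\mathbb F(X_i)$. Its index in $H_i$ is at most $|\Sigma|$. The group $\Sigma$ preserves $Z$, so $\Pi^{geo}$ preserves the chosen component. Therefore $H_i$ normalises $M$.
\end{notn}

\begin{prop}\label{generic} After passing to a subsequence the following hold.
\begin{enumerate}
\item[$(a)$] The groups $H'_i$ contain an open subgroup of $M$ independent of $i$.
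\item[$(b)$] Specialisation gives isomorphisms $\mathcal O[1/p]\cong\End(C_{i,\overline K})[1/p]$.
\end{enumerate}
\end{prop}

\begin{proof} If the heights are bounded then $(b)$ is clear, and $(a)$ holds because $M$ is topologically finitely generated and $H'_i$ has bounded index. So assume that they tend to infinity and apply Proposition \ref{ramification}. In this proof we write $l$ for $l_0$. We may assume that for every $a$ the image of $H_i$ in $G_{l^a}$ is eventually constant. Let $H_{\infty}$ be the inverse limit of these images.

Let $W$ be the closure of $Z\cap S^{\circ}$ in $P$. The maps $\phi_i$ lift to the normalisation of $W$, in which the inverse image of $E$ has finitely many connected components. After shrinking $\Omega_i$, increasing $t$ and passing to a subsequence, we may assume that all $\Omega_i$ map into the same component. At each level $l^a$ the group $M$ permutes the components above it transitively. So the labels of the points above the sets $\Omega_i$ lie in a single $M$-conjugacy class $\Theta\subset\Sp_{2rg}(\mathbb Z_l)$. Let $\mathfrak m$ and $\mathfrak h_i$ be the Lie algebras of $M$ and $H_i$. The first is semi-simple (see 1.3.9 and 3.4.12 of \cite{De}), and the second is a subalgebra isomorphic to $\mathfrak{sp}_{2g}$. By Proposition \ref{ramification}$(c)$ there is a $\tau_i\in H_i\cap\Theta$ which acts non-trivially on $\mathfrak h_i$. For $\tau\in\Theta$ let $\mathfrak n(\tau)$ be the ideal of $\mathfrak m$ generated by $(1-\Ad\tau)\mathfrak m$. These ideals are conjugate to each other.

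We first show that $\Lie(H_{\infty})$ contains one of them. At level $l^a$ let $\mathcal B$ be the set of components whose label lies in the images of both $H_{\infty}$ and $\Theta$. For large $i$ the curve $X_{i,l^a}$ satisfies the inequality in Proposition \ref{sparse}. The sequence is generic, so (\ref{sparseness}) must fail. This means that for $\tau\in\Theta$ the set of $\gamma\in M$ with $\gamma\tau\gamma^{-1}\in H_{\infty}$ modulo $l^a$ has measure larger than $\delta$. As $\delta$ does not depend on $a$, the set
$$\{\gamma\in M\mid\gamma\tau\gamma^{-1}\in H_{\infty}\}$$
has positive measure. It is an analytic subset of $M$, so it has an interior point. After conjugating $\tau$ we may assume that it contains an open subgroup $M_1$. The closed subgroup $J\subseteq H_{\infty}$ generated by the $M_1$-conjugates of $\tau$ is normalised by $M_1$, and contains $\gamma\tau\gamma^{-1}\tau^{-1}$ for every $\gamma\in M_1$. So $\mathfrak m\cap\Lie(J)$ is an ideal containing $(1-\Ad\tau)\mathfrak m$, and $\mathfrak n(\tau)\subseteq\Lie(H_{\infty})$.

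We may assume that $\mathfrak n(\tau_i)=\mathfrak n$ is constant. The ideal $\mathfrak n\cap\mathfrak h_i$ of $\mathfrak h_i$ contains $(1-\Ad\tau_i)\mathfrak h_i\neq0$, so $\mathfrak h_i\subseteq\mathfrak n$. For $a\geq1$ let $U_a$ be the principal congruence subgroup of level $l^a$, and put $N_a=\exp(\mathfrak n\cap l^a\mathfrak{sp}_{2rg}(\mathbb Z_l))$. This is a uniform pro-$l$ group with Frattini subgroup $N_{a+1}=N_a\cap U_{a+1}$. We have $H_i\cap U_a\subseteq N_a$, and hence $H_{\infty}\cap U_a\subseteq N_a$. By the previous paragraph $\dim H_{\infty}\geq\dim\mathfrak n$, so $H_{\infty}$ contains some $N_a$. For large $i$ the group $H_i\cap U_a$ then maps onto $N_a/N_{a+1}$. We conclude that $N_a\subseteq H_i$ and $\mathfrak h_i=\mathfrak n$.

The commutant of $\mathfrak n$ defines a lisse subsheaf $\mathcal U\subseteq\End(V_l(\mathcal A))$ of rank $r^2$ on a connected finite \'etale cover of $Z^{sm}$, defined over a finite field. On a suitable curve above $f_i(X_i)$ its geometric generic fibre is $\End(C_{i,\overline K})\otimes\mathbb Q_l$, so it has finite monodromy there. These curves are Zariski-dense, so $\mathcal U$ has finite monodromy by Lemma \ref{finite}. By the theorem of Zarhin and Mori on endomorphisms over finitely generated fields (see Chapter XII of \cite{MB}), the rank of $\mathcal O$ is at least $r^2$. The specialisation map $\mathcal O\to\End(C_{i,\overline K})$ is injective, its cokernel has no torsion prime to $p$, and its target has rank $r^2$. This proves $(b)$. The ideal of $\mathfrak m$ complementary to $\mathfrak n$ lies in the fibre of $\mathcal U$ and commutes with it, so it is abelian, and hence zero. Therefore $N_a$ is open in $M$, and $(a)$ follows because $H'_i$ has bounded index in $H_i$.
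\end{proof}

\begin{proof}[Proof of Theorem \ref{irreducible}] Assume that the claim is false. Then there are minimal $A_i$, primes $l_i\to\infty$ and separable extensions $K_i/K$ of the same degree such that $A_i[l_i]$ is not absolutely irreducible over $K_i$. So it has a proper non-zero submodule or a non-scalar endomorphism. Either gives a $K_i$-rational subgroup $F_i\subset A_i^2[l_i]=A_i[l_i]\otimes\mathbb F_{l_i}^2$ which is not the tensor product of $A_i[l_i]$ with a subspace. Form the admissible pair $(A_i,C_i)$ with $A'_i=\mathrm{Res}_{K_i/K}(A_i^2/F_i)$.

By Proposition \ref{generic}$(b)$, along a subsequence $\End(C_{i,\overline K})[1/p]$ is a fixed $\mathbb Z[1/p]$-order in $M_r(\mathbb Q)$. So $\End(C_{i,\overline K})\otimes\mathbb Z_{l_i}\cong M_r(\mathbb Z_{l_i})$ for large $i$. Accordingly $T_{l_i}(C_i)=T\otimes\mathbb Z_{l_i}^r$, where $T$ has rank $2g$ and the endomorphisms act on the second factor. Over $\overline K$ both $A_i^2$ and $A_i^2/F_i$ are direct factors of $C_i$. Hence we may identify $T$ with $T_{l_i}(A_i)$, and the quotient map between these factors has the form $1\otimes\psi$ on Tate modules. Then $F_i=A_i[l_i]\otimes\mathrm{Ker}(\psi\bmod l_i)$, which is a contradiction.
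\end{proof}

\begin{rem}\label{polarisation} Let $\lambda$ be a polarisation of least degree on $A$. It is not divisible by $l$, so $\mathrm{Ker}(\lambda)\cap A[l]$ is a proper submodule of $A[l]$. By Theorem \ref{irreducible} the degree of $\lambda$ is therefore prime to every $l$ larger than a constant depending only on $g$ and $K$.
\end{rem}

\section{Counting exceptional primes}

\begin{lemma}\label{groups} There is an integer $d=d(g)$ with the following property. Let $l>d$ and let $H\subseteq\GSp_{2g}(\mathbb F_l)$ be a subgroup not containing $\Sp_{2g}(\mathbb F_l)$, all of whose subgroups of index at most $d$ are absolutely irreducible.
\begin{enumerate}
\item[$(a)$] A subgroup of $H$ of index at most $d$ lies in a connected, reductive, irreducible subgroup $\mathbf H\subset\GSp_{2g,\overline{\mathbb F}_l}$ of semi-simple rank less than $g$.
\item[$(b)$] If $\alpha_1,\ldots,\alpha_g$ are any eigenvalues of an element of $H$ with multiplier $\nu$, then $\prod_j(\alpha_j^2/\nu)^{n_j}=1$ for some integers $n_j$ with $0<\max|n_j|\leq d$.
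\end{enumerate}
\end{lemma}

\begin{proof} Let $\mathbf G$ be the adjoint group. By Theorem 0.5 of \cite{LP2} there is a constructible family over $\mathbb Z$ of proper subgroups of $\mathbf G$ such that every finite subgroup of $\mathbf G(\overline{\mathbb F}_l)$ either lies in a member of the family, or lies between $\mathbf G^F$ and its derived group for some Frobenius map $F$. If the second alternative held for the image of $H$, then by comparing orders this image would have index at most two in $\mathbf G(\mathbb F_l)$, and $H$ would contain $\Sp_{2g}(\mathbb F_l)$. So $H$ lies in a proper subgroup $\mathbf K\subset\GSp_{2g}$ which contains the scalars and is defined by equations of bounded degree. Its identity component $\mathbf H$ has bounded index. For large $d$ it is therefore irreducible, and hence reductive with scalar centre. For $l>3$ the proper connected reductive subgroups of maximal rank in $\Sp_{2g}$ are products of symplectic and general linear groups, which are reducible. This proves $(a)$.

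After conjugation in $\GL_{2g}$, a maximal torus $\mathbf T$ of $\mathbf H$ is the identity component of the intersection of $\mathbf K$ with the diagonal torus. It has bounded degree, so it belongs to a finite list of subtori which does not depend on $l$. For any weights $\chi_1,\ldots,\chi_g$ the characters $\chi_j^2/\nu$ factor through $\mathbf T/\mathbb G_m$, which has dimension less than $g$. So they satisfy a non-trivial relation with bounded exponents. A bounded power of the semi-simple part of any element of $H$ is conjugate into $\mathbf T$, and $(b)$ follows.
\end{proof}

\begin{notn}\label{final} Let $A_i$ be a sequence of minimal abelian varieties over $K$ of dimension $g$ with big monodromy, and put $C_i=(A_i\times A_i^t)^4$, so that $r=8$. Pass to a subsequence as in Notation \ref{sequence} and Proposition \ref{generic}. If the heights tend to infinity, let $P$ be the marked frame of Proposition \ref{ramification}. Otherwise put $P=\overline S$, $P_N=\overline S_N$, $S^{\circ}=S$ and $\phi_i=f_i$, and choose a very ample $L$. Enlarge $k$ so that $P$, $L$ and the immersion of $S^{\circ}$ are defined over it. Let $\overline Z$ be the closure of $Z\cap S^{\circ}$ in $P$. Below $c$ denotes constants which may depend on the sequence, but not on $i$.

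For $l>c$ we have $C_i[l]=A_i[l]\otimes\mathbb F_l^8$ by Remark \ref{polarisation}. By Proposition \ref{generic}$(b)$ the centraliser of $\mathcal O$ in $\GSp(C_i[l])$ is $\GSp(A_i[l])$. The arithmetic fundamental group of $Z^{sm}$ acts on $\mathcal O\cong\mathbb Z^{64}$ through a finite group, whose order divides $m_0=|\GL_{64}(\mathbb F_3)|$. So its image in $\GSp(C_i[l])$ normalises $\Sp(A_i[l])$, and the $m_0$-th power of each of its elements lies in $\GSp(A_i[l])$.
\end{notn}

\begin{prop}\label{frobenius} There is a positive integer $\kappa$, depending only on $g$, such that the following holds. Let $W\subseteq\overline Z$ be a geometrically irreducible closed subvariety of degree $\Delta$, defined over $k$, whose smooth locus contains the generic point of $\phi_i(X_i)$. Put $W^{\circ}=W^{sm}\cap Z^{sm}\cap S^{\circ}$. Then there is a positive integer $R\leq c\Delta^{\kappa}$ such that for every prime $l>c$ not dividing $R$, the geometric monodromy group of $\mathcal A[l]$ on $W^{\circ}$ contains $\Sp(A_i[l])$. Here $c$ does not depend on $W$.
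\end{prop}

\begin{proof} Let $d$ be as in Lemma \ref{groups}. Call an element of $\GSp_{16g}(\mathbb Z_{l_0})$ with multiplier $\nu$ \emph{free} if it has eigenvalues $\alpha_1,\ldots,\alpha_g$ such that $\prod_j(\alpha_j^2/\nu)^{n_j}\neq1$ whenever $0<\max|n_j|\leq m_0d$. This is an open condition, invariant under conjugation and inversion. The open subgroup in Proposition \ref{generic}$(a)$ has Lie algebra $\mathfrak{sp}_{2g}$, so it contains a free element $\gamma$. Fix a power $N$ of $l_0$ such that every element congruent to $\gamma$ modulo $N$ is free. These choices do not depend on $i$ or $W$.

Let $V$ be the component of the inverse image of $W^{\circ}$ in $S_N$ which contains the generic point of the image of $X_{i,N}$. It is preserved by $\gamma$. Both $V$ and the action of $G_N$ are defined over a fixed finite extension $k'$ of $k$. Embed $P_N$ into a projective space by a power of $L$, so that $G_N$ acts linearly. For a finite extension $k''/k'$, the twist of $V$ by $\gamma$ is then a geometrically irreducible subvariety of a projective space over $k''$, by Hilbert's Theorem 90. It has dimension $e=\dim W$ and degree at most $c\Delta$. The singular locus of $W$ lies on a hypersurface of degree at most $\Delta$ not containing $W$, as one sees by a birational projection onto a hypersurface. So the boundary of the twist lies in a closed set of pure dimension $e-1$ and degree at most $c\Delta^2$.

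By \cite{CM}, a geometrically irreducible affine variety of dimension $e$ and degree $\delta$ over a field with $Q>2(e+1)\delta^2$ elements has at least
$$Q^e-\delta^2Q^{e-1/2}-5\delta^{13/3}Q^{e-1}$$
rational points. In an affine chart the boundary has at most $c\Delta^2Q^{e-1}$ of them. So the twist has a rational point over some $k''$ with $Q=|k''|\leq c\Delta^5$. Its image is a point $z\in W^{\circ}(k'')$ whose Frobenius is free. Let $\alpha_1,\ldots,\alpha_g$ be eigenvalues which show this. They are Weil $Q$-numbers of degree at most $16g$. Let $R$ be the absolute value of the norm of the non-zero algebraic integer
$$\prod_{0<\max|n_j|\leq m_0d}Q^{gm_0d}\Big(\prod_j(\alpha_j^2/Q)^{n_j}-1\Big).$$
It is at most a power of $2Q$ with exponent depending only on $g$, as required.

Let $H$ be the intersection of $\GSp(A_i[l])$ with the arithmetic monodromy group of $\mathcal A[l]$ on $W^{\circ}$. It contains the image of a subgroup of $\Pi$ of bounded index. By Theorem \ref{irreducible} its subgroups of index at most $d$ are absolutely irreducible for $l>c$. It also contains the $m_0$-th power of the Frobenius at $z$. If $H$ does not contain $\Sp(A_i[l])$ then $l$ divides $R$, by Lemma \ref{groups}$(b)$. If it does, then so does the geometric monodromy group, because $\Sp(A_i[l])$ is perfect.
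\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Put $u=\dim\Sp_{16g}$ and $e_0=\dim S=4g(8g+1)$. Define integers $a_{e_0}<\cdots<a_0$ and $b(g)$ by
$$a_{e_0}=1,\qquad a_{e-1}=2a_e+u+1,\qquad b(g)=\sum_{e=1}^{e_0}(\kappa a_e+1).$$
Assume that the theorem fails for this $b(g)$. Then there are minimal $A_i$ with more than $b(g)$ exceptional primes larger than $i$. We adopt Notation \ref{final}. If the heights are bounded, apply Proposition \ref{frobenius} to $W=\overline Z$. For $l>c$ the monodromy group of $Z$ contains $\Sp(A_i[l])$. That of $X_i$ has bounded index in it, so it contains $\Sp(A_i[l])$ for $l>c$, too, which is a contradiction. So we may assume that the heights tend to infinity.

Fix $i$ and put $Y=\phi_i(X_i)$. For $1\leq e\leq\dim Z$ choose an irreducible closed subvariety $W_e\subseteq\overline Z$ of dimension $e$ containing $Y$, whose degree $\Delta_e$ is as small as possible. Let $l>c$ be exceptional for $A_i$. We may assume that $l\geq\deg\overline Z$, so there is a least $e=e(l)$ with $\Delta_e\leq l^{a_e}$. By the choice of $e$:
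\begin{enumerate}
\item[$(*)$] the curve $Y$ lies on no irreducible closed subvariety of $\overline Z$ of dimension less than $e$ and degree at most $l^{u+1}\Delta_e^2$.
\end{enumerate}
The components of the intersection of $W_e$ with a different Galois conjugate of it have smaller dimension and degree at most $\Delta_e^2$, by B\'ezout's inequality. So $W_e$ is defined over $k$, by $(*)$. The singular locus of $W_e$ lies in a closed set of pure dimension $e-1$ and degree at most $\Delta_e^2$, so it does not contain $Y$. Hence Proposition \ref{frobenius} applies to $W_e$, and gives an integer $R_e\leq c\Delta_e^{\kappa}$ which does not depend on $l$.

We claim that $l$ divides $R_e$. Otherwise the geometric monodromy group $\Gamma$ of $\mathcal A[l]$ on $W_e^{\circ}$ contains $\Sp(A_i[l])$ as a normal subgroup. The group $H=\rho_{i,l}(\Pi^{geo})$ is a proper subgroup of $\Sp(A_i[l])$, and so is $\pm H$. Let $\mathcal B$ be the set of components at level $l$ whose label lies in $H-\{\pm1\}$. By Theorem 1 of \cite{LS}, for $g\geq2$ and $l\geq5$ a non-trivial element of $\mathrm{PSp}_{2g}(\mathbb F_l)$ fixes a proportion at most $4/(3l)$ of the points of any non-trivial transitive action. We apply this to the action on the cosets of $\pm H$, treating each coset of $\Sp(A_i[l])$ in $\Gamma$ separately. We get
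$$\#\{\gamma\in\Gamma\mid\gamma\tau\gamma^{-1}\in H-\{\pm1\}\}\leq\frac{4}{3l}|\Gamma|$$
for every $\tau\in G_l$. So (\ref{sparseness}) holds for $l>c$. The curve $X_{i,l}$ lifts to $\widetilde W_e$, since $Y$ meets $W_e^{\circ}$, and by Proposition \ref{ramification} it satisfies the inequality of Proposition \ref{sparse}. Hence $Y$ lies in a closed set of pure dimension $e-1$ and degree at most $c_1l^u\Delta_e^2$. For $l\geq c_1$ this contradicts $(*)$, and the claim follows.

Now fix $e$, and let $l$ be the smallest exceptional prime larger than $c$ with $e(l)=e$, if there is one. All such primes divide $R_e$, and
$$R_e\leq c\Delta_e^{\kappa}\leq l^{\kappa a_e+1}.$$
So there are at most $\kappa a_e+1$ of them. Altogether $A_i$ has at most $b(g)$ exceptional primes larger than $c$. For $i>c$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semistable}] Assume that the claim is false. Then there are minimal $A_i$ satisfying the hypotheses, with exceptional primes $l_i\to\infty$. We adopt Notation \ref{final}. As in the previous proof the heights must tend to infinity. For large $i$ Theorem \ref{irreducible} shows that the image $H$ of $\Pi$ in $\GSp(A_i[l_i])$ satisfies the hypotheses of Lemma \ref{groups}. By Proposition \ref{ramification} it contains an element $\theta\neq1$ coming from an inertia group. As $A_i$ is semi-stable, we have $(\theta-1)^2=0$, and the rank of $\theta-1$ is at most the toric rank of the corresponding fibre (see \cite{Gr}).

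If this toric rank is one then $\theta$ is a transvection. For $l\geq5$ a subgroup of $\GSp_{2g}(\mathbb F_l)$ containing a transvection is reducible, or imprimitive, or contains $\Sp_{2g}(\mathbb F_l)$ (see \cite{ADW}). An imprimitive group has a reducible subgroup of index at most $2g$, so for large $i$ all three are impossible for $H$.

If $g=2$, let $\mathbf H$ be as in Lemma \ref{groups}$(a)$. It contains $\theta$, since the order of $\theta$ is $l_i>d$. Its derived group is of type $A_1$, and acts irreducibly on a symplectic space of dimension four. A tensor product of two Frobenius twists of the standard representation is orthogonal, so this action is a Frobenius twist of the symmetric cube. There every non-trivial unipotent element has a single Jordan block, which contradicts $(\theta-1)^2=0$.
\end{proof}

\end{document}
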